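\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{FINE MESH LIMIT OF THE VERTEX-REINFORCED RANDOM WALK ON THE LINE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the continuum limit of the vertex-reinforced random walk (VRRW) on $\ZZ$. As the initial weight of the sites tends to infinity, the diffusively rescaled walk converges, uniformly over the whole time axis, to a self-attracting motion whose local time blows up in finite time and which then stops.

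Lupu, Sabot and Tarr\`es \cite{LST} found the fine mesh limits of the edge-reinforced random walk and of the vertex-reinforced jump process. The tools available for those models, a Markovian random environment and a spatial Markov property of the local times, are missing for the VRRW. We show that the spatial Markov property holds in the limit and prove a Ray--Knight theorem. This gives the limit laws of the position of the trap, of the maximum of the walk, and of the total number of visits to a site.
\end{abstract}
\maketitle

\section{General introduction}

\subsection{Definitions and main results}
Let $X=(X_n)_{n\geq 0}$ be a process on $\ZZ$ with $X_0=0$, and let $a$ be a positive integer. For $x\in\ZZ$ we write
$$
\ell_n(x):=\sum_{k=0}^n\ind{X_k=x},\qquad Z_n(x):=a+\ell_n(x).
$$
We extend $X$ and $\ell$ to real arguments by linear interpolation in each variable, and set
$$
Y^a_t:=\frac{X_{a^2t}}{a},\qquad L^a_t(x):=\frac{\ell_{a^2t}(ax)}{a}.
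$$
We use the convention $\sgn(0)=1$.

\begin{definition}[VRRW]
$X$ is a vertex-reinforced random walk (VRRW) with initial weight $a$ if, for all $n$,
$$
\PP(X_{n+1}=X_n\pm1\mid X_0,\dots,X_n)=\frac{Z_n(X_n\pm1)}{Z_n(X_n-1)+Z_n(X_n+1)}.
$$
\end{definition}

The model goes back to Pemantle \cite{P}. For $a=1$, Pemantle and Volkov \cite{PV} proved that the range is a.s.\ finite, and Tarr\`es \cite{T} that the walk ends up on five sites. By Theorem 1.2 in Qin \cite{Q}, the range is a.s.\ finite for every $a$. These results do not give the law of the position of the trap, nor do they describe how the walk gets there. Both questions can be answered when $a\to\infty$, provided that one finds a continuum limit of the walk.

For the two other classical models with linear reinforcement, the edge-reinforced random walk and the vertex-reinforced jump process, such a limit was constructed by Lupu, Sabot and Tarr\`es \cite{LST}. Up to a time change, these models are mixtures of Markov processes. For general walks that interact with their edge local times, limit theorems come from the Ray--Knight theory of T\'oth \cite{Toth}, which uses one independent urn per site. T\'oth and Vet\H{o} \cite{TV} found a similar independence in a continuous-time walk with site repulsion. In the VRRW, the urns at $x-1$ and $x+1$ share the weight $Z_n(x)$, so that the two sides of any edge influence each other. To our knowledge, no continuum limit of the VRRW was known. Our main result provides it.

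\begin{theorem}\label{main}
There exist a continuous process $(Y_t)_{t\geq0}$ and a random time $\zeta>0$ with $\EE\zeta<\infty$ such that the following holds.
\begin{enumerate}[topsep=0pt,label=(\roman*)]
\item The VRRWs with initial weights $a=1,2,\dots$ and the process $Y$ can be coupled so that
$$\sup_{t\geq0}|Y^a_t-Y_t|\longrightarrow0\quad\text{in probability as }a\to\infty.$$
\item Almost surely, $Y$ has a jointly continuous occupation density $L_t(x)$ for $t<\zeta$, we have $\sup_xL_t(x)\to\infty$ as $t\uparrow\zeta$, and $Y_t=Y_\zeta$ for all $t\geq\zeta$.
\end{enumerate}
\end{theorem}

\begin{remark}
Formally, $Y$ solves $dY_t=dB_t+\big(\partial_x\log(1+L_t)\big)(Y_t)\,dt$, where $B$ is a Brownian motion. Since $L_t$ is not differentiable, this is only a description, and we do not use it.
\end{remark}

The local times of $Y$ are described by a diffusion. For $x\in\RR$ and $v\in(0,1]$, let $(V^{x,v}_y)_{y\geq x}$ be the $[0,1]$-valued solution of
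\begin{equation}\label{sde}
dV_y=\big(\sgn(y)-V_y^2\big)\,dy+\frac{2}{\sqrt3}\sqrt{1-V_y^3}\;dB_y,\qquad V_x=v,
\end{equation}
stopped when it hits $0$. It is pathwise unique by the Yamada--Watanabe criterion.

\begin{theorem}\label{RK}
Let $x\in\RR$, $h\geq0$, $v=1/(1+h)$ and $\tau=\inf\{t<\zeta:L_t(x)>h\}$. Let $V$ and $V'$ be independent, with the laws of $V^{x,v}$ and $V^{-x,v}$, and put
$$
\Lambda(y):=\frac1{V_y}-1\quad(y\geq x),\qquad \Lambda(y):=\frac1{V'_{-y}}-1\quad(y\leq x).
$$
Then, for every bounded measurable functional $F$,
$$
\EE\big[F(L_\tau);\ \tau<\zeta\big]=\EE\big[F(\Lambda);\ \text{neither $V$ nor $V'$ hits }0\big].
$$
\end{theorem}

Let $q$ be the function on $[0,1]$ such that $q(0)=0$, $q(1)=1$ and
$$
q'(v)\ \text{ is proportional to }\ (1+v+v^2)^{-3/4}\exp\Big(-\frac{\sqrt3}{2}\arctan\frac{2v+1}{\sqrt3}\Big).
$$
It solves $\frac23(1-v^3)q''+(1-v^2)q'=0$, so it is the scale function of \eqref{sde} on $\{y\geq0\}$. For $x\geq0$, let
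$$
u(x,v):=\EE\, q\big(V^{-x,v}_0\big).
$$
Thus $u(x,\cdot)$ is the image of $q$ under the semigroup of $\frac23(1-v^3)\partial_v^2-(1+v^2)\partial_v$, killed at $0$. In particular, $u$ is continuous in $x$.

\begin{corollary}\label{laws}
Let $X$ be a VRRW with initial weight $a$, and let $\kappa_a:=\limsup_nX_n$ be the rightmost site of its trap. As $a\to\infty$,
\begin{enumerate}[topsep=0pt,label=(\roman*)]
\item $\kappa_a/a$ converges in law to $Y_\zeta$, whose law is symmetric, has no atom, and satisfies
$$\PP(Y_\zeta>x)=\int_0^1u(x,v)\,q'(v)\,dv,\qquad x\geq0;$$
\item $\PP(\sup_nX_n>ax)\to u(x,1)$ for every $x>0$;
\item for every $x\in\RR$, $\ell_\infty(\lfloor ax\rfloor)/a$ converges in law to $L_\zeta(x):=\lim_{t\uparrow\zeta}L_t(x)$, and
\begin{equation}\label{tail}
\PP\big(L_\zeta(x)>h\big)=q\Big(\frac1{1+h}\Big)\,u\Big(|x|,\frac1{1+h}\Big),\qquad h\geq0.
\end{equation}
\end{enumerate}
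\end{corollary}

\begin{remark}
(a) For instance, the probability that the walk visits its starting point more than $ah$ times tends to $q(1/(1+h))^2$. The tails in (i) and (ii) decay at least exponentially, by \eqref{ubound} below.\\
(b) Recovering a path from the family of its local time profiles is an idea of T\'oth and Werner \cite{TW}. It was turned into a method for proving functional limit theorems by Kosygina and Peterson \cite{KP}; see also Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP}, and Yu \cite{Yu}. The white noise form of the Ray--Knight theorems is due, for Brownian motion, to A\"id\'ekon, Hu and Shi \cite{AHS}. The main new steps here are Proposition \ref{screen}, which replaces the independence of the urns, and Proposition \ref{noescape}, which controls the walk at all times after the blow-up.
\end{remark}

\subsection{Organization of the paper}
In Section \ref{secstacks} we build a truncated walk from stacks of independent variables, and show that resampling the stacks on a half-line has no effect a short distance away. Section \ref{secmart} relates the local times at different sites by martingales and proves tightness. In Section \ref{sectrunc} we identify the limit of the truncated walk. The truncation is removed in Section \ref{secbefore}, where Theorem \ref{RK} is proved. Theorem \ref{main} is proved in Section \ref{secafter}, and Corollary \ref{laws} in Section \ref{sectrap}.

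\section{Stacks construction}\label{secstacks}

Fix an integer $K\geq2$. Let $f(l):=\min(1+l,K)$ and $I:=\{-Ka,\dots,Ka\}$. For $x\in I$, put
$$
x^+:=\min(x+1,Ka),\qquad x^-:=\max(x-1,-Ka),\qquad w_n(x):=f\big(\ell_n(x)/a\big).
$$

\begin{definition}[Truncated walk]
Let $(U_{x,j})_{x\in\ZZ,j\geq1}$ be independent and uniform on $[0,1]$, and let $X_0=0$. We call the $j$-th visit to $x$ the visit $(x,j)$, and $j$ its rank. If this visit takes place at time $n$, set
$$
N^\pm_{x,j}:=\ell_n(x^\pm),\qquad p_{x,j}:=\frac{w_n(x^+)}{w_n(x^+)+w_n(x^-)}.
$$
If $U_{x,j}\leq p_{x,j}$, let $\omega_{x,j}=+$ and $X_{n+1}=x^+$. Otherwise let $\omega_{x,j}=-$ and $X_{n+1}=x^-$. The sequence $(\omega_{x,j})_{j\geq1}$ is the stack at $x$.
\end{definition}

Since $1/(2K)\leq p_{x,j}\leq1-1/(2K)$, every site of $I$ is visited infinitely often. We denote by $\FF_n$ the $\sigma$-field generated by the variables $U$ used before time $n$. For $K=\infty$, that is $w_n=Z_n/a$, the same rule is a standard construction of the VRRW, used for instance in \cite{Q}. Until the end of Section \ref{sectrunc}, $X$ is the truncated walk and constants may depend on $K$. ``With high probability'' means with probability tending to $1$ as $a\to\infty$.

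\begin{lemma}\label{count}
Let $-Ka\leq x<Ka$. Suppose that $X_n\leq x$ and that $k$ steps from $x$ to $x+1$ were made before time $n$. Then $\ell_n(x+1)$ is the rank of the $(k+\ind{x<0})$-th sign $-$ in the stack at $x+1$, where the $0$-th sign has rank $0$. The mirror statement also holds.
\end{lemma}
\begin{proof}
Crossings of an edge alternate in direction, so there were $k+\ind{x<0}$ steps from $x+1$ to $x$. The last visit to $x+1$, if any, was followed by such a step.
\end{proof}

\begin{lemma}\label{close}
Let $H\geq K$ be an integer. With high probability, $|N^\pm_{x,j}-j|\leq a^{2/3}$ for all $x\in I$ and $j\leq Ha$. On this event,
\begin{equation}\label{neigh}
|\ell_n(x^\pm)-\ell_n(x)|\leq a^{2/3}+1\qquad\text{whenever }\ell_n(x)<Ha.
\end{equation}
\end{lemma}
\begin{proof}
By Azuma's inequality and a union bound, with high probability,
$$
\Big|\sum_{i\leq j}\big(\ind{\omega_{x,i}=+}-p_{x,i}\big)\Big|\leq a^{3/5}\qquad\text{for all }x\in I,\ j\leq(H+1)a.
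$$
Let $G(j):=20a^{3/5}e^{20j/a}$ and let $a$ be large. On this event we prove that $|N^\pm_{x,j}-j|\leq G(j)$ for $j\leq Ha$, by induction on the time of the visit $(x,j)$.

Every earlier visit $(z,i)$ satisfies $|p_{z,i}-1/2|\leq G(i)/(2a)$. For $i\leq Ha$ this follows from the induction hypothesis. For $i>Ha$ we have $N^\pm_{z,i}\geq Ha-G(Ha)\geq(K-1)a$, so that $p_{z,i}=1/2$. Now $\sum_{i'\leq i}G(i')/(2a)\leq G(i)/20$. Hence, if $i\leq(H+1)a$ and the visit $(z,i)$ is earlier than $(x,j)$, the number of occurrences of each sign among the first $i$ entries of the stack at $z$ is within $G(i)/10$ of $i/2$.

By symmetry we consider $N:=N^+_{x,j}$, and we may assume $x<Ka$, since otherwise $N=j$. By Lemma \ref{count}, the number of signs $-$ among the first $N$ entries at $x+1$ is within $G(j)/10+1$ of $j/2$. All these entries have already been used. If $N<j-G(j)$, they contain at most $j/2-4G(j)/10$ signs $-$. If $N>j+G(j)$, take $i=\lceil j+G(j)\rceil$, for which $G(i)\leq2G(j)$. The first $i$ entries then contain at least $j/2+3G(j)/10$ signs $-$. Both cases are impossible, which completes the induction.

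Finally $G(Ha)\leq a^{2/3}$. If $\ell_n(x)=j$, then $N^\pm_{x,j}\leq\ell_n(x^\pm)\leq N^\pm_{x,j+1}$, with $N^\pm_{x,0}:=0$. This gives \eqref{neigh}.
\end{proof}

Changing one entry of a stack changes the nearby transition probabilities by about $1/a$, and each site is visited about $a$ times. Discrepancies should therefore spread by a bounded number of sites per unit of rescaled local time. The next result makes this precise. Its last step is the classical iteration for finite speed of propagation, as in \cite{LR}.

\begin{proposition}\label{screen}
Let $H\geq K$ be an integer and let $y\in I$, possibly depending on $a$. Let $X'$ be the truncated walk built from the same variables $U_{x,j}$ for $x\leq y$, and from independent copies for $x>y$. With high probability, its stacks $\omega'$ satisfy
$$
\omega'_{x,j}=\omega_{x,j}\qquad\text{for all }x\leq y-a^{1/4},\ j\leq Ha.
$$
\end{proposition}
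\begin{proof}
Primes refer to $X'$. Let $b:=\lceil\log^2a\rceil$. Let $E$ be the event that the conclusion of Lemma \ref{close}, with $H+1$ in place of $H$, holds for both walks, and that any $b$ consecutive entries among the first $(H+2)a$ entries of a stack of $X'$ contain both signs. Then $\PP(E)\to1$. Call $(x,j)$ discordant if $\omega_{x,j}\neq\omega'_{x,j}$.

\emph{Step 1.} Let $j\leq(H+1)a$, and let $d$ be the number of discordant visits to $x-1$, $x$, $x+1$ that $X$ makes before its visit $(x,j)$. We claim that, on $E$,
\begin{equation}\label{lip}
|p_{x,j}-p'_{x,j}|\leq bd/a.
\end{equation}
Let $x<Ka$, and write $N$, $N'$ for the values of $N^+_{x,j}$ in the two walks. By Lemma \ref{count}, $N$ is determined by the first $j-1$ entries at $x$ and the first $N$ entries at $x+1$, all of which $X$ has used before the visit $(x,j)$. So $N'=N$ if $d=0$. In general, the same lemma shows that the numbers of signs $-$ among the first $N$ and among the first $N'$ entries of $\omega'_{x+1,\cdot}$ differ by at most $d$. On $E$ this forces $|N-N'|<(d+1)b$. Thus $|N-N'|\leq2bd$ in all cases, and the same bound holds for $N^-_{x,j}$. The partial derivatives of $w/(w+\tilde w)$ are bounded by $1/4$ for $w,\tilde w\geq1$, and \eqref{lip} follows.

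\emph{Step 2.} We mark some visits of $X$, in chronological order. Let $D_{x,j}$ be the number of marked visits to $x-1$, $x$, $x+1$ before the visit $(x,j)$. Mark $(x,j)$ if
$$
x>y,\qquad\text{or}\quad j>(H+1)a,\qquad\text{or}\quad|U_{x,j}-p_{x,j}|\leq bD_{x,j}/a.
$$
If $x\leq y$ and $(x,j)$ is discordant, then $U_{x,j}$ lies between $p_{x,j}$ and $p'_{x,j}$. By \eqref{lip} and induction, every discordant visit is marked on $E$. The marks do not depend on $X'$. For $x\leq y$ and $j\leq(H+1)a$, the conditional probability that $(x,j)$ is marked, given the variables used before this visit, is at most $2bD_{x,j}/a$.

\emph{Step 3.} Let $s:=\lceil a^{2/3}\rceil$, and let $\nu$ be the time of the first visit $(x,j)$ with $j\leq(H+1)a$ and $\max(N^+_{x,j},N^-_{x,j})>j+s$. This is a stopping time, and $\nu=\infty$ on $E$. Let $\mu_k(j)$ be the maximum, over $x\leq y-k+1$, of the expected number of marked visits $(x,i)$ with $i\leq j$ that occur strictly before $\nu$. Then $\mu_0(j)\leq j$, and Step 2 gives
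$$
\mu_{k+1}(j)\leq\frac{6b}{a}\sum_{i=1}^j\mu_k(i+s),\qquad j\leq(H+1)a.
$$
By induction on $k$,
$$
\mu_k(j)\leq\Big(\frac{6b}a\Big)^k\,\frac{(j+k(s+1))^{k+1}}{(k+1)!}\qquad\text{if }j+k(s+1)\leq(H+1)a.
$$
For $k=\lfloor a^{1/4}\rfloor$ and large $a$, this yields $\mu_k(Ha)\leq(H+1)a\,(6(H+1)b)^k/k!=o(1/a)$. We conclude by a union bound over $x$.
\end{proof}

\section{Connection with crossing martingales}\label{secmart}

We count each crossing of an edge with the inverse of the product of the weights of its endpoints. This device was used by Singh \cite{S} and by Chen and Kozma \cite{CK} to study recurrence. Let
$$
S^\pm_n(x):=\sum_{k<n}\frac{\ind{X_k=x,\,X_{k+1}=x^\pm}}{w_k(x)\,w_k(x^\pm)},
$$
and put $m_n(x):=S^+_n(x)-S^-_n(x)$ and, for $x<Ka$, $R_n(x):=S^+_n(x)-S^-_n(x+1)$. Each $m(x)$ is a martingale with increments bounded by $1$. Its increment at time $k$ vanishes unless $X_k=x$, and then has conditional variance
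$$
\gamma_k:=\frac1{w_k(X_k)^2\,w_k(X_k^+)\,w_k(X_k^-)}.
$$
For $x\leq y$, let $M_n(x,y)=M_n(y,x):=\sum_{x<z\leq y}m_n(z)$. By telescoping,
\begin{equation}\label{tele}
S^+_n(y)-S^+_n(x)=M_n(x,y)-\sum_{x\leq z<y}R_n(z).
\end{equation}
The variable $R_n(x)$ is an alternating sum of values of the nonincreasing sequence $g_k(x):=1/(w_k(x)w_k(x+1))$, so $|R_n(x)|\leq1$. Summation by parts gives, for $k\leq n$,
\begin{equation}\label{abel}
\begin{aligned}
R_n(x)-R_k(x)&=g_n(x)\ind{X_n>x}-g_k(x)\ind{X_k>x}\\
&\quad+\sum_{i=k}^{n-1}\frac1{w_i(x)}\Big(\frac1{w_i(x+1)}-\frac1{w_{i+1}(x+1)}\Big).
\end{aligned}
\end{equation}
All these facts also hold for $K=\infty$.

\begin{lemma}\label{moments}
For $s\geq2$ and $t_0>0$ there is a constant $C$, independent of $a$ and $x\in I$, such that
\begin{enumerate}[topsep=0pt,label=(\roman*)]
\item $\|\ell_n(x)\|_s\leq Ca$ for $n\leq t_0a^2$;
\item if $j\leq t_0a$, the time $\tau$ of the visit $(x,j)$ satisfies $\|\tau\|_s\leq Ca^2$.
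\end{enumerate}
\end{lemma}
\begin{proof}
We have $S^+_n\leq\ell_n\leq1+K^2(2S^+_n-m_n)$. By \eqref{tele}, for all $x,y\in I$,
\begin{equation}\label{compare}
\ell_n(y)\leq C\big(a+\ell_n(x)+|m_n(y)|+|M_n(x,y)|\big).
\end{equation}
At a bounded stopping time $\nu$, both martingales have $L^s$ norm at most $C\|\nu\|_s^{1/2}$, by the Burkholder--Davis--Gundy inequality. Averaging \eqref{compare} over $x$ gives (i), since $\sum_x\ell_n(x)=n+1$. For (ii), take $\nu=\tau\wedge n$ and sum \eqref{compare} over $y$. This gives $\|\nu\|_s\leq Ca(a+\|\nu\|_s^{1/2})$, hence $\|\nu\|_s\leq C'a^2$. Let $n\to\infty$.
\end{proof}

Define
$$
\Phi(l):=\frac12\int_0^lf^{-2},\qquad\Psi(l):=\int_0^lf^{-4}.
$$
Both functions are bi-Lipschitz on $[0,\infty)$.

\begin{proposition}\label{tight}
The sequence $(Y^a,L^a)$ is tight in $C(\RR_+)\times C(\RR_+\times[-K,K])$. Moreover, for every $t_0$,
\begin{align}
\frac1aS^+_n(x)&=\Phi\big(\ell_n(x)/a\big)+o(1),\label{apS}\\
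\frac1a\sum_{k<n}\gamma_k\ind{X_k=x}&=\Psi\big(\ell_n(x)/a\big)+o(1),\label{apG}\\
R_n(x)&=\frac12\Big(\sgn(x)-f\big(\ell_n(x)/a\big)^{-2}\Big)+o(1)\qquad\text{if }X_n\leq x<Ka,\label{apR}
\end{align}
where the errors tend to $0$ in probability, uniformly in $x\in I$ and $n\leq t_0a^2$.
\end{proposition}
\begin{proof}
Maxima over $n$ are taken over $n\leq t_0a^2$. The quadratic variation of $M(x,y)$ is at most $\sum_{x<z\leq y}\ell_n(z)$. So Lemma \ref{moments}(i) gives
$$
\EE\max_n|M_n(x,y)|^6\leq C(a|y-x|)^3,\qquad\EE\max_n|m_n(x)|^6\leq Ca^3.
$$
By the second bound, $\max_{x,n}|m_n(x)|=o(a)$ in probability. By the first bound and \eqref{tele},
$$
\EE\max_n\Big|\frac{S^+_n(y)-S^+_n(x)}a\Big|^6\leq C\Big|\frac{y-x}a\Big|^3.
$$
By Kolmogorov's criterion and Lemma \ref{moments}(i), outside an event of arbitrarily small probability, the interpolated functions $x\mapsto S^+_n(ax)/a$ have a common bound and a common modulus of continuity, which do not depend on $a$. In particular $\max_{x,n}\ell_n(x)/a$ is tight.

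We may therefore apply \eqref{neigh}, and obtain $w_n(x^\pm)=w_n(x)+o(1)$ uniformly. Up to an error $o(1)$, $(S_n^+(x)+S_n^-(x))/a$ and the left-hand side of \eqref{apG} are then Riemann sums for $2\Phi$ and $\Psi$. This proves \eqref{apS} and \eqref{apG}. Likewise, for $k=0$ the sum in \eqref{abel} equals $\frac12(1-w_n(x)^{-2})+o(1)$, and $g_0(x)=1+o(1)$. This proves \eqref{apR}.

By \eqref{apS}, the functions $L^a_t$, $t\leq t_0$, are asymptotically equicontinuous in probability. They are nondecreasing in $t$, and $\int(L^a_{t'}-L^a_t)\leq t'-t$. Hence they are also asymptotically equicontinuous in $t$, and $(L^a)$ is tight.

Finally, let $M_n:=\sum_{x\in I}m_n(x)$. This martingale has increments bounded by $1$, so $(M_{a^2t}/a)_{t\geq0}$ is tight in $C(\RR_+)$. Suppose that $n<n'$ and $X_{n'}-X_n=d>0$. Let $k'$ be the first time after $n$ at which $X$ equals $X_{n'}$, and let $k$ be the last time before $k'$ at which it equals $X_n$. By \eqref{abel},
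$$
M_{k'}-M_k=\sum_{X_n\leq z<X_{n'}}\big(R_{k'}(z)-R_k(z)\big)\geq d/K^2.
$$
By symmetry, the oscillation of $X$ on any time interval is at most $K^2$ times that of $M$. So $(Y^a)$ is tight.
\end{proof}

\section{Proofs of the main results}

For a pair $(Y,L)$ we write $\tau(x,h):=\inf\{t:L_t(x)>h\}$. We call $L_{\tau(x,h)}$ a profile, and its restriction to the right of $x$ a forward profile.

\subsection{The truncated walk}\label{sectrunc}
Let $W$ be a white noise on $[-K,K]\times\RR_+$, whose first coordinate plays the role of time. Consider, for $y\geq x$ and $\Lambda\geq0$, the equation
\begin{equation}\label{flow}
\Phi(\Lambda(y))=\Phi(h)-\frac12\int_x^y\Big(\sgn(z)-\frac1{f(\Lambda(z))^{2}}\Big)dz+\int_x^y\!\!\int_0^{\Lambda(z)}\frac{W(dz,dl)}{f(l)^2}.
\end{equation}
Equations of this type were studied by Dawson and Li \cite{DL}. If $\Lambda$ and $\Lambda'$ are solutions started from $h$ and $h'$, the process $\Phi(\Lambda)-\Phi(\Lambda')$ has drift and bracket density bounded by $C|\Phi(\Lambda)-\Phi(\Lambda')|$. Its local time at $0$ therefore vanishes, see Section IX.3 in \cite{RY}. Tanaka's formula and Gronwall's lemma give
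\begin{equation}\label{stab}
\EE|\Lambda(y)-\Lambda'(y)|\leq C|h-h'|.
\end{equation}
In particular, pathwise uniqueness holds. By the Yamada--Watanabe theorem \cite{Ku}, any solution is a fixed measurable function of the restriction of $W$ to $(x,K]\times\RR_+$.

\begin{proposition}\label{trunc}
For the truncated walk, $(Y^a,L^a)$ converges in law, locally uniformly, to a pair $(Y,L)$ in which $L$ is the occupation density of $Y$. For $|x|<K$ and $h\geq0$, the time $\tau(x,h)$ is a.s.\ finite. Moreover,
\begin{enumerate}[topsep=0pt,label=(\roman*)]
\item any finite family of forward profiles has the law of the corresponding solutions of \eqref{flow}, driven by the same noise;
\item for fixed $x$, the restrictions of the profiles $(L_{\tau(x,h)})_{h\geq0}$ to $[x,K]$ are jointly independent of their restrictions to $[-K,x]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(Y,L)$ be a subsequential limit. The occupation formula passes to the limit, and Lemma \ref{moments}(ii) shows that $\tau(x,h)<\infty$ a.s. Say that $(x,h)$ is admissible if $h>0$ and $\tau(x,\cdot)$ is a.s.\ continuous at $h$. For each $x$, this excludes only countably many $h$. Fix admissible points $(x_i,h_i)$, $1\leq i\leq k$. Let $\tau_i:=\tau(x_i,h_i)$, and let $\tau_i^a$ be the time of the visit $(\lfloor ax_i\rfloor,\lceil ah_i\rceil)$. Along the subsequence, $\tau^a_i/a^2$ converges to $\tau_i$ jointly with $(Y^a,L^a)$.

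\emph{Step 1: a martingale problem in space.} Let $\Lambda_i(y):=L_{\tau_i}(y\vee x_i)$ and
$$
\Gamma_i(y):=\Phi(\Lambda_i(y))-\Phi(h_i)+\frac12\int_{x_i}^{y\vee x_i}\big(\sgn(z)-f(\Lambda_i(z))^{-2}\big)\,dz.
$$
Let $\mathcal H_y:=\sigma(L_{\tau_i}(z):x_i\leq y,\ z\leq y)$. We claim that the $\Gamma_i$ are $(\mathcal H_y)$-martingales, with
\begin{equation}\label{bracket}
d\langle\Gamma_i,\Gamma_j\rangle_y=\ind{y>x_i\vee x_j}\,\Psi\big(\Lambda_i(y)\wedge\Lambda_j(y)\big)\,dy.
\end{equation}
Fix $-K\leq y_0<y<y'\leq K$. Let $J_i$ be the set of integers $z$ with $a(y\vee x_i)<z\leq a(y'\vee x_i)$, and let
$$
\xi_i:=\frac1a\sum_{z\in J_i}m_{\tau^a_i}(z),\qquad\beta_{ij}:=\frac1{a^2}\sum_{n<\tau^a_i\wedge\tau^a_j}\gamma_n\ind{X_n\in J_i\cap J_j}.
$$
By \eqref{tele} and \eqref{apS}--\eqref{apR}, $\xi_i$ converges to $\Gamma_i(y')-\Gamma_i(y)$, and $\beta_{ij}$ converges to the integral over $[y,y']$ of the right-hand side of \eqref{bracket}, jointly with the profiles. By Lemma \ref{moments}(ii), $\xi_i$ is bounded in $L^4$ and $\beta_{ij}$ in $L^2$.

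Let $\GG:=\sigma(U_{z,j}:z\leq ay,\ j\geq1)$. When $X_n>ay$, the variable used at time $n$ is uniform conditionally on $\FF_n\vee\GG$. So, for $z>ay$, the $m(z)$ remain martingales in this larger filtration, with the same conditional variances. By optional stopping,
\begin{equation}\label{cond}
\EE[\xi_i\mid\GG]=0,\qquad\EE[\xi_i\xi_j-\beta_{ij}\mid\GG]=0.
\end{equation}

Take a bounded continuous function of the restrictions to $[-K,y_0]$ of the profiles with $x_i\leq y_0$, and let $F_a$ be its value on the rescaled discrete profiles $L^a_{\tau^a_i/a^2}$. Let $F'_a$ be its value after resampling the variables $U_{z,j}$ with $z>ay$. Suppose that $\max_{i,z}\ell_{\tau^a_i}(z)\leq Ha$, and that the stacks of the two walks agree up to rank $Ha$ at all sites $z\leq ay_0+1$. Applying Lemma \ref{count} site by site, outwards from $\lfloor ax_i\rfloor$, we get $F_a=F'_a$. The first condition has probability close to $1$ for large $H$, by tightness. The second holds with high probability, by Proposition \ref{screen}. Hence
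$$
\EE\big(F_a-\EE[F_a\mid\GG]\big)^2=\tfrac12\,\EE(F_a-F'_a)^2\longrightarrow0.
$$
With \eqref{cond}, this gives $\EE[F_a\xi_i]\to0$ and $\EE[F_a(\xi_i\xi_j-\beta_{ij})]\to0$. Let $a\to\infty$ and then $y\downarrow y_0$, using the moment bounds for uniform integrability. The claim follows.

\emph{Step 2: the profiles.} We use the following representation theorem \cite{EM}. If continuous martingales have brackets $\big(\int\varphi_i(y,l)\varphi_j(y,l)\,dl\big)dy$ with $\varphi_i$ predictable, then, on an extension of the filtered space, they are the integrals of the $\varphi_i$ against a common white noise. By \eqref{bracket}, it applies with
$$\varphi_i(y,l)=\ind{y>x_i,\ l\leq\Lambda_i(y)}\,f(l)^{-2}.$$
So the $\Lambda_i$ solve \eqref{flow}, which is (i). If all the $x_i$ are equal to $x$, the $\Lambda_i$ are functions of the noise after $x$, which is independent of $\mathcal H_x$. This is (ii). Both statements extend from admissible points to all $h\geq0$, by \eqref{stab} and the right-continuity of $\tau(x,\cdot)$.

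\emph{Step 3: uniqueness of the limit.} Given two subsequential limits, choose countable dense sets $D_1\subset(-K,K)$ and $D_2\subset(0,\infty)$ such that all points of $D_1\times D_2$ are admissible for both. By (i), the forward profiles from these points have the same joint law under the two limits. It remains to see that they determine $(Y,L)$.

For $(x,h)\in D_1\times D_2$, we have $t<\tau(x,h)$ if and only if $L_t(x)<h$. Hence, for $x'\in D_1$ with $x'<x$,
$$
L_{\tau(x,h)}(x')=\sup\{h'\in D_2:\tau(x',h')<\tau(x,h)\}=\sup\{h'\in D_2:L_{\tau(x',h')}(x)<h\},
$$
with $\sup\emptyset=0$. So the whole profile $L_{\tau(x,h)}$ is determined, and so is its integral $\tau(x,h)$. Since $L_\cdot(x)$ is locally constant where $Y\neq x$, we have $Y_{\tau(x,h)}=x$. These times are dense in $\RR_+$: if $t<t'$, then $\int(L_{t'}-L_t)>0$, so $L_t(x)<h<L_{t'}(x)$ for some $(x,h)\in D_1\times D_2$. By continuity, $(Y,L)$ is determined.
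\end{proof}

\subsection{The VRRW before the blow-up}\label{secbefore}
From now on $X$ is the VRRW and $w_n=Z_n/a$. For a pair $(Y,L)$, let
$$
\rho_t:=\max\Big(\sup_xL_t(x),\ \sup_{s\leq t}|Y_s|\Big),\qquad\theta_r:=\inf\{t:\rho_t>r\}.
$$
We write $\rho^a_t$ and $\theta^a_r$ for these quantities computed from $(Y^a,L^a)$. If $L$ is the continuous occupation density of $Y$, then $\rho_t=\rho(L_t)$, where
$$
\rho(\lambda):=\max\big(\sup\lambda,\ \sup\{|y|:\lambda(y)>0\}\big).
$$

If $K\geq r+2$, the VRRW and the truncated walk built from the same variables coincide up to time $\theta^a_r$. There is a countable set $\mathcal N$ such that, for $r\notin\mathcal N$ and every $K$, the map $\theta_\cdot$ of the limit in Proposition \ref{trunc} is a.s.\ continuous at $r$. We always take $r\notin\mathcal N$. Then $(Y^a,L^a)$, stopped at $\theta^a_r$, converges in law jointly with $\theta^a_r$. The limits are consistent in $r$. By Kolmogorov's extension theorem, they are the stopped versions of a single pair $(Y_t,L_t)$, defined for $t<\zeta:=\lim_{r\to\infty}\theta_r$.

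\begin{proof}[Proof of Theorem \ref{RK}]
For $l\leq K-1$ and $v=1/(1+l)$, we have
$$f(l)^{-2}=v^2,\qquad\Phi(l)=(1-v)/2,\qquad\Psi(l)=(1-v^3)/3.$$
So, as long as a solution $\Lambda$ of \eqref{flow} stays below $K-1$, the process $1/(1+\Lambda)$ solves \eqref{sde}. On $\{y\geq0\}$, the point $1$ is absorbing for \eqref{sde}. Take $r>|x|$ and $K\geq r+2$. Since $\rho_\tau<r$ implies $\tau<\theta_r$, Proposition \ref{trunc} and the symmetry of the walk give
$$
\EE\big[F(L_\tau);\ \tau<\zeta,\ \rho(L_\tau)<r\big]=\EE\big[F(\Lambda);\ \rho(\Lambda)<r\big].
$$
On $\{y\geq0\}$, the scale density $q'$ of \eqref{sde} is bounded above and below, and the speed density is of order $1/(1-v)$. By Feller's test, the diffusion reaches $\{0,1\}$ in finite time. So, almost surely, $\rho(\Lambda)<\infty$ if and only if neither $V$ nor $V'$ hits $0$. Let $r\to\infty$.
\end{proof}

\begin{lemma}\label{finite}
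Formula \eqref{tail} holds, $\EE\zeta<\infty$, and $\PP(\sup_{t<\zeta}Y_t>x)=u(x,1)$ for $x>0$. Almost surely, $Y$ is bounded on $[0,\zeta)$ and $\sup_xL_t(x)\to\infty$ as $t\uparrow\zeta$.
\end{lemma}
\begin{proof}
For $x\geq0$, the diffusions $V^{x,v}$ and $V^{-x,v}$ avoid $0$ with probabilities $q(v)$ and $u(x,v)$. So \eqref{tail} is Theorem \ref{RK} with $F=1$. The function $q$ is concave. On $\{y<0\}$, and before absorption, $q(V)$ has drift $-2q'(V)\leq-c\,q(V)$, where $c:=2q'(1)>0$. Hence
\begin{equation}\label{ubound}
u(x,v)\leq e^{-cx}q(v)\leq q'(0)\,e^{-cx}v.
\end{equation}
By the occupation formula and \eqref{tail},
$$
\EE\zeta=\int_\RR\EE L_\zeta(x)\,dx\leq q'(0)^2\int_\RR\int_0^\infty\frac{e^{-c|x|}}{(1+h)^2}\,dh\,dx<\infty.
$$

Let $x>0$. If $L_\zeta(x)>0$, then $Y$ exceeds $x$ before $\zeta$, by continuity of $L$. Conversely, if $Y$ exceeds $x$ before $\zeta$, then $\tau(x',h')<\zeta$ for some rationals $x'>x$ and $h'>0$. On $\{y<0\}$, the scale density of \eqref{sde} is of order $1/(1-v)$, so the point $1$ is inaccessible there. By Theorem \ref{RK}, $L_{\tau(x',h')}(x)>0$ a.s.\ on $\{\tau(x',h')<\zeta\}$. Thus
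$$\PP\Big(\sup_{t<\zeta}Y_t>x\Big)=\PP(L_\zeta(x)>0)=u(x,1).$$
By \eqref{ubound} and symmetry, $Y$ is a.s.\ bounded. Since $\rho_t\to\infty$ as $t\uparrow\zeta$, the local time blows up.
\end{proof}

\subsection{The VRRW after the blow-up}\label{secafter}
The discrete walk still makes infinitely many steps after its local time has become large. We must exclude that its peak then drifts over a macroscopic distance. The martingales of Section \ref{secmart} will show that such a drift requires a steep front, and we first prove that a steep front cannot advance.

Following Tarr\`es \cite{T}, we compare the logarithm of a weight with the quantities
$$
T_n(x):=\sum_{k<n}\frac{\ind{X_k=x}}{Z_k(x-1)+Z_k(x+1)}
$$
at the neighboring sites. Call a site $x$ regular if
\begin{equation}\label{regular}
|\log w_n(x)-T_n(x-1)-T_n(x+1)|\leq1\qquad\text{for all }n\geq0.
\end{equation}
The process $\sum_{k<n}\ind{X_{k+1}=x}/Z_k(x)-T_n(x-1)-T_n(x+1)$ is a martingale, with variance at most $\sum_{j\geq a}j^{-2}\leq2/a$. Its first term is within $2/a$ of $\log w_n(x)$. By Doob's inequality,
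\begin{equation}\label{irregular}
\PP(x\text{ is not regular})\leq8/a\qquad(a\geq4).
\end{equation}

\begin{lemma}\label{front}
For every $H\geq2$ there is $Q$, independent of $a$, with the following property. Suppose that the sites $x,\dots,x+6$ are regular and that, for all $n\leq n_0$ and $0\leq i\leq5$,
\begin{equation}\label{steep}
w_n(x+i+1)\geq2H\quad\Longrightarrow\quad w_n(x+i)\geq Q.
\end{equation}
Then $w_{n_0}(x+4)\leq400H^2$ and $w_{n_0}(x+5)<2H$.
\end{lemma}
\begin{proof}
The argument is deterministic. We relabel the sites $0,\dots,6$, take $Q>400H^2+1$, and write $C$ for constants that depend only on $H$. We consider times $n\leq n_0$ up to and including the first time at which $w_n(4)>400H^2$. At these times $w_n(4)\leq400H^2+1<Q$, so \eqref{steep} gives $w_n(5)<2H$ and then $w_n(6)<2H$. By \eqref{regular},
$$
T_n(3)\leq C,\qquad T_n(4)\leq C,\qquad e^{T_n(5)}\leq2eH.
$$

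\emph{Step 1: if $w_n(2)\geq2H$, then $w_n(2)\leq w_n(1)/4$.} At such a time $w_n(1)\geq Q$. Let $n_1\leq n$ be the first time at which $w(1)\geq2H$. At time $n_1$ we have $w(1)<Q$, hence $w(2)<2H$, and $T(1)\leq C$ by \eqref{regular}. Also $w_{n_1}(0)\geq Q$, so $e^{T_{n_1}(-1)}\geq Q/C$. Therefore
$$w_k(0)\geq Qe^{T_k(1)}/C\qquad\text{for all }k\geq n_1.$$
A visit to $1$ at a time $k\geq n_1$ increases $T(1)$ by at most $1/(aw_k(0))$, so it increases $e^{T(1)}$ by at most $C/(aQ)$. Using \eqref{regular} at the site $2$ and $w_n(1)\geq Q$, we get
$$
w_n(2)\leq Ce^{T_n(1)}\leq C+Cw_n(1)/Q\leq Cw_n(1)/Q.
$$
This is at most $w_n(1)/4$ if $Q$ is large.

\emph{Step 2: $w_n(3)\leq Cw_n(2)^{1/4}$.} The visits to $2$ at which $w(2)<2H$ contribute at most $H$ to $T(2)$. By Step 1, any other visit to $2$, at time $k$, contributes at most $1/(4Z_k(2))$. So $T_n(2)\leq H+\frac14\log w_n(2)$, and we apply \eqref{regular} at the site $3$.

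\emph{Step 3.} At the first time at which $w(4)\geq2H$, if there is one, we have $w(4)\leq3H$, hence $e^{T(3)}\leq3eH$, and also $w(3)\geq Q$. By Step 2, the visits to $3$ from then on increase $T(3)$ in total by at most
$$
\sum_{j\geq0}\frac{C}{a(Q+j/a)^4}\leq\frac{C}{Q^3}\leq1
$$
if $Q$ is large. By \eqref{regular} at the site $4$, we obtain $w_n(4)\leq e\cdot3e^2H\cdot2eH<400H^2$. So $w(4)$ does not exceed $400H^2$ up to time $n_0$, and the lemma follows.
\end{proof}

\begin{proposition}\label{noescape}
For every $\varepsilon>0$,
$$
\lim_{r\to\infty}\ \limsup_{a\to\infty}\ \PP\Big(\sup_{t\geq\theta^a_r}|Y^a_t-Y^a_{\theta^a_r}|>2\varepsilon\Big)=0.
$$
\end{proposition}
\begin{proof}
Let $\sigma$ be the first integer $n$ such that $\rho^a_{n/a^2}>r$. It is a stopping time, and $|\sigma-a^2\theta^a_r|\leq1$. Let $x_*:=X_\sigma$, and let $\sigma'$ be the first time after $\sigma$ at which $X=x_*+\lceil\varepsilon a\rceil$. By symmetry, it suffices to bound $\PP(\sigma'<\infty)$.

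Let $\eta>0$. By Lemma \ref{finite}, there is $t_0$ such that, for every $r$, the event
$$
A:=\Big\{\sigma\leq t_0a^2,\ \max_{n\leq\sigma}|X_n|\leq t_0a\Big\}\in\FF_\sigma
$$
satisfies $\liminf_a\PP(A)\geq1-\eta$. Take $r>t_0+1$. On $A$, we then have $w_\sigma(x_*)>r$.

For $x\geq x_*$ and $n\geq\sigma$, let $\Delta_n(x):=R_n(x)-R_\sigma(x)$. By \eqref{abel},
\begin{equation}\label{Delta}
\Delta_n(x)=\frac{\ind{X_n>x}}{w_n(x)w_n(x+1)}+\sum_{k=\sigma}^{n-1}\frac1{w_k(x)}\Big(\frac1{w_k(x+1)}-\frac1{w_{k+1}(x+1)}\Big)\geq0.
\end{equation}
By the definitions of $R$ and $m$,
$$
\sum_{x\geq x_*}\Delta_n(x)=S^+_n(x_*)-S^+_\sigma(x_*)+\sum_{x>x_*}\big(m_n(x)-m_\sigma(x)\big),
$$
and the last sum is a martingale. Between two steps from $x_*$ to $x_*+1$, both sites are visited. Hence, on $A$,
$$
S^+_n(x_*)-S^+_\sigma(x_*)\leq\sum_{j\geq0}\frac1{(r+j/a)(1+j/a)}\leq a\eta_r,\qquad\eta_r:=\frac{1+\log r}{r-1}.
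$$
Optional stopping and Fatou's lemma give
\begin{equation}\label{budget}
\EE\Big[\sum_{x\geq x_*}\Delta_{\sigma'}(x);\ A,\ \sigma'<\infty\Big]\leq a\eta_r.
\end{equation}

Choose $H\geq2$ such that $t_0/(H-1)<\varepsilon/30$. Let $Q$ be given by Lemma \ref{front}, and choose $\delta>0$ with $1/\delta>\max(2HQ,800H^3)$. These constants do not depend on $r$ or $a$. On $A\cap\{\sigma'<\infty\}$, call a site $x\in[x_*,x_*+\lceil\varepsilon a\rceil)$ bad if
$$
w_\sigma(x)>H,\qquad\text{or}\quad\Delta_{\sigma'}(x)>\delta,\qquad\text{or}\quad x\text{ is not regular}.
$$

We claim that any seven consecutive sites of this interval include a bad one. Suppose that $x$ and $x+1$ are not bad, and that $w_n(x+1)\geq2H$ for some $n\leq\sigma'$. Then $n>\sigma$, and \eqref{Delta} gives
$$
\delta\geq\frac1{w_n(x)}\Big(\frac1H-\frac1{2H}\Big),
$$
so $w_n(x)\geq Q$. Thus, if none of $x,\dots,x+6$ is bad, Lemma \ref{front} applies with $n_0=\sigma'$. The first term in \eqref{Delta} then yields $\Delta_{\sigma'}(x+4)\geq1/(800H^3)>\delta$, a contradiction. This proves the claim.

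For large $a$, there are therefore more than $\varepsilon a/10$ bad sites on $A\cap\{\sigma'<\infty\}$. Since $\sigma\leq t_0a^2$, at most $\varepsilon a/30$ of them are of the first kind. By \eqref{budget}, the probability that more than $\varepsilon a/30$ are of the second kind is at most $30\eta_r/(\varepsilon\delta)$. All bad sites lie in a deterministic interval of length $O(a)$, so by \eqref{irregular} the probability that more than $\varepsilon a/30$ are of the third kind is $O(1/a)$. Hence
$$
\limsup_{a\to\infty}\PP(\sigma'<\infty)\leq\eta+\frac{30\eta_r}{\varepsilon\delta}.
$$
Let $r\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{noescape} with the convergence of the processes stopped at $\theta_{r'}$, and let $r'\to\infty$. We find that $\sup_{\theta_r\leq t<\zeta}|Y_t-Y_{\theta_r}|\to0$ in probability as $r\to\infty$. The oscillation of $Y$ on $[\theta_r,\zeta)$ is monotone in $r$, so $Y_t$ has a.s.\ a limit $Y_\zeta$ as $t\uparrow\zeta$. Set $Y_t:=Y_\zeta$ for $t\geq\zeta$. With Lemma \ref{finite}, this gives (ii) and $\EE\zeta<\infty$.

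For each $r$, the paths $Y^a_{\cdot\wedge\theta^a_r}$ converge in law to $Y_{\cdot\wedge\theta_r}$. For large $r$, these stopped paths are uniformly close in probability to $Y^a$ and $Y$, respectively. So $Y^a\to Y$ in law in $C(\RR_+)$. By Skorokhod's theorem, we may couple the processes so that the convergence is a.s.\ locally uniform. Since $\theta^a_r\to\theta_r\leq\zeta<\infty$ in law, Proposition \ref{noescape} also gives
$$
\lim_{t\to\infty}\limsup_{a\to\infty}\PP\Big(\sup_{s\geq t}|Y^a_s-Y^a_t|>4\varepsilon\Big)=0
$$
for every $\varepsilon>0$. As $Y$ is eventually constant, (i) follows.
\end{proof}

\subsection{On the position of the trap}\label{sectrap}
The trap lies to the right of $x$ when, as $h$ increases, the profile $L_{\tau(x,h)}$ blows up on the right of $x$ before it does so on the left. The two sides are independent, which allows us to compute the probability of this event.

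\begin{proof}[Proof of Corollary \ref{laws}]
By Theorem \ref{main}(i), $\kappa_a/a\to Y_\zeta$ and $\sup_nX_n/a\to\sup_tY_t$ in law. So (ii) follows from Lemma \ref{finite} and the continuity of $u(\cdot,1)$.

We turn to the law of $Y_\zeta$. Fix $x\geq0$ and let $\pi(x):=\int_0^1u(x,v)q'(v)\,dv$. Take $r>x$ and $K\geq r+2$, and work with the limit in Proposition \ref{trunc}, which has the same law as $(Y,L)$ up to time $\theta_r$. Let $\rho^+_t$ and $\rho^-_t$ be the values of $\rho$ on the restrictions of $L_t$ to $[x,K]$ and $[-K,x]$. They are nondecreasing in $t$, and their maximum is $\rho_t$. Define
$$
h^\pm_r:=\inf\{h\geq0:\rho^\pm_{\tau(x,h)}>r\},\qquad v^\pm_r:=\frac1{1+h^\pm_r}.
$$
Suppose that $h^+_r<h^-_r$, and take $h$ strictly between them. Then $\rho^-\leq r<\rho^+$ at time $\tau(x,h)$. So $\rho^+_{\theta_r}\leq r<\rho^+_t$ for all $t>\theta_r$. Thus $Y$ visits $[x,K]$ at times arbitrarily close to $\theta_r$, and $Y_{\theta_r}\geq x$. Likewise, $h^-_r<h^+_r$ implies $Y_{\theta_r}\leq x$.

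By Proposition \ref{trunc}(ii), $v^+_r$ and $v^-_r$ are independent. For $v=1/(1+h)$,
$$
\PP(v^\pm_r<v)\leq\PP\big(\rho^\pm_{\tau(x,h)}\leq r\big)\leq\PP(v^\pm_r\leq v).
$$
As in the proof of Theorem \ref{RK}, when $r\to\infty$ the middle term tends to $q(v)$ for the sign $+$, and to $u(x,v)$ for the sign $-$. So $(v^+_r,v^-_r)$ converges in law to a pair of independent variables. The first has density $q'$, and the distribution function of the second equals $u(x,\cdot)$ almost everywhere on $(0,1)$. Consequently
$$
\PP(h^+_r<h^-_r)\to\pi(x),\qquad\PP(h^-_r<h^+_r)\to1-\pi(x).
$$
Since $Y_{\theta_r}\to Y_\zeta$, we obtain $\PP(Y_\zeta>x)\leq\pi(x)\leq\PP(Y_\zeta\geq x)$. The function $\pi$ is continuous, so $\PP(Y_\zeta>x)=\pi(x)$ for all $x\geq0$. As $\pi(0)=1/2$ and the law of $Y_\zeta$ is symmetric, there is no atom. This proves (i).

For (iii), let $\varepsilon>0$ and let $a$ be large. If $|Y^a_{\theta^a_r}-x|>3\varepsilon$ and $Y^a$ moves by at most $2\varepsilon$ after $\theta^a_r$, then
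$$\ell_\infty(\lfloor ax\rfloor)/a=L^a_{\theta^a_r}(\lfloor ax\rfloor/a).$$
The right-hand side converges in law to $L_{\theta_r}(x)$, which increases to $L_\zeta(x)$ as $r\to\infty$. By Proposition \ref{noescape} and $\PP(Y_\zeta=x)=0$, the probability that one of the two conditions fails tends to $0$ as $a\to\infty$, $r\to\infty$ and $\varepsilon\to0$, in this order. Formula \eqref{tail} was proved in Lemma \ref{finite}.
\end{proof}

\end{document}
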